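\documentclass[12pt, reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\RO}{\mathcal{RO}}
\newcommand{\NI}{\mathcal{NI}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dom}{\operatorname{dom}}
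\newcommand{\Int}{\mathsf{int}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\res}{{\upharpoonright}}

\title[A completion without discretely untouchable points]{A MacNeille completion without discretely untouchable points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Stone spaces of MacNeille completions are the extremally disconnected compact Hausdorff spaces. Simon asked in 1990 whether each of these spaces has a discretely untouchable point, that is, a point at which no countable discrete set accumulates. The answer is known to be positive under the Continuum Hypothesis. We prove that it is consistently negative, so that Simon's problem is independent of $\ZFC$. Our space is ccc and nowhere separable, and it is the union of an increasing chain of $\aleph_2$ nowhere dense copies of $\beta\omega$. It follows that the existence of weak $P$-points in all nowhere separable compact $F$-spaces is also independent of $\ZFC$. No large cardinals are used.
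\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

De Vries duality \cite{dV62} describes a compact Hausdorff space by a complete boolean algebra with a proximity. Abbadini, Bezhanishvili, and Carai \cite{ABC22} showed that this algebra can be recovered, as a MacNeille completion, from any $\mathsf{S5}$-subordination algebra presenting the space. On the topological side, completing replaces an arbitrary Stone space lying over the given space by an extremally disconnected one, its Gleason cover. The completion is explicit, but little is explicit about its ultrafilters. This paper concerns an old question about them.

Frol\'ik \cite{Fro67} proved that an infinite extremally disconnected compact Hausdorff space is never homogeneous. His proof exhibits no simple topological property that some points have and others lack. For $\beta\omega\setminus\omega$ such a property was found by Kunen \cite{Kun80}: there are weak $P$-points, at which no countable set accumulates. Simon \cite{Sim90} proposed a weaker property for extremally disconnected spaces. Call a point \emph{discretely untouchable} if no countable discrete set accumulates at it. Each infinite compact Hausdorff space has points without this property, and Simon asked whether each extremally disconnected one also has points with it. This is one of the four problems singled out in the survey of his work \cite[Ques.~6.4]{HHV20}.

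There are many partial positive answers. Work in $\ZFC$, including that of van Mill \cite{vM82} and Dow \cite{Dow82}, reduced the problem to ccc spaces of weight at most $\mathfrak c$ (see \cite[Sec.~4]{Sta15}). Balcar and Simon \cite{BS91} settled the ccc spaces whose $\pi$-weight equals the least $\pi$-character of a point, and Star\'y \cite{Sta15} settled all remaining spaces under $\mathfrak d=\mathfrak c$. Dow \cite{Dow82} also showed that under $\mathfrak b=\mathfrak c$ each nowhere separable compact $F$-space even has a weak $P$-point. The closest negative results are again due to Dow \cite{Dow89,Dow03}. Consistently, there is a noncompact $\sigma$-compact separable space $Y$ such that each point of $\beta Y\setminus Y$ is a limit of a countable discrete set of nonisolated points of $Y$. This concerns the points of a remainder, and it left Simon's problem open.

We show that Simon's problem is independent of $\ZFC$. More precisely, each model of $\CH$ has a cardinal-preserving forcing extension in which \emph{there is an infinite extremally disconnected compact Hausdorff space all of whose points are accumulation points of countable discrete sets}. The space is nowhere separable, so the set-theoretic hypothesis in Dow's theorem on weak $P$-points cannot be dropped either.

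The dual algebra $B$ is the completion of an algebra whose generators are arranged in $\omega_2$ levels. We secure two properties.
\begin{enumerate}[label=(\Roman*)]
\item For each level $\gamma$, there is a countable discrete set of ultrafilters meeting every nonzero finite meet of generators of lower level.
\item For each ultrafilter $x$ of $B$, there is a level $\beta$ such that each member of $x$ lies above a nonzero finite meet of generators of level at most $\beta$.
\end{enumerate}
Together they give the result. For (II) we show that, given an element of $B$, we can either put a new generator of low level below it or make it disjoint from an isomorphic copy of itself. The difficulty is to do so without destroying (I).

We first add a ccc forcing by countable approximations, and then force with it. Amalgamating isomorphic approximations over a root is a standard device, and ccc forcings of size $\aleph_2$ have been assembled from countable ones by Irrgang \cite{Irr08}. Our generic families of copies are modeled on Jensen's generic perfect trees \cite{Jen70}. Our partition theorem combines a maximality argument in the spirit of Hewitt \cite{Hew43} with a density argument in the style of Galvin and Prikry \cite{GP73}.

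Section~\ref{sec:prelim} collects the background. Section~\ref{sec:systems} introduces the approximations, which we call systems, and amalgamates isomorphic ones. Section~\ref{sec:plans} gives a method for extending systems and applies it to chains. The partition theorem is proved in Section~\ref{sec:partition}, and the alternative needed for (II) in Section~\ref{sec:dichotomy}. The algebra $B$ is built in Section~\ref{sec:generic}, and its dual space is described in Section~\ref{sec:dual}.

\section{Preliminaries}\label{sec:prelim}

We work in $\ZFC$ and refer to \cite{Jec03} for forcing. For a boolean algebra $P$, we write $P^+$ for $P\setminus\{0\}$ and $\overline P$ for the MacNeille completion. A subalgebra is \emph{regular} if its maximal antichains remain maximal in $P$. A $P$-name for a subset of a ground model set $I$ is identified with a function $I\to\overline P$. Stronger conditions are smaller, and we omit dots over names.

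\begin{definition}
A point $x$ of a space $X$ is a \emph{weak $P$-point} if $x\notin\cl\,D$ for each countable $D\subseteq X\setminus\{x\}$. It is \emph{discretely untouchable} if this holds for each such $D$ that is discrete as a subspace. The space is \emph{nowhere separable} if none of its nonempty open sets is separable.
\end{definition}

Extremally disconnected compact Hausdorff spaces are $F$-spaces. The following results supply the positive halves of our independence statements. Both hypotheses follow from $\CH$.

\begin{theorem}\label{thm:known}
Let $X$ be a nonempty compact Hausdorff space.
\begin{enumerate}
\item \cite[Secs.~3, 4]{Sta15} If $\mathfrak d=\mathfrak c$ and $X$ is extremally disconnected, then $X$ has a discretely untouchable point.
\item \cite{Dow82} If $\mathfrak b=\mathfrak c$ and $X$ is a nowhere separable $F$-space, then $X$ has a weak $P$-point.
\end{enumerate}
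\end{theorem}

An $\mathsf{S5}$-subordination algebra $\mathbf A$ is, up to isomorphism, the algebra of clopens of a Stone space $Y$ with the relation $E[U]\subseteq V$, where $E$ is a closed equivalence relation on $Y$. We call $Y/E$ the \emph{space presented by} $\mathbf A$. The MacNeille completion $\NI(\mathbf A)$ consists of the normal round ideals of $\mathbf A$. We need the next result only in Corollary~\ref{cor:sub}.

\begin{theorem}[{\cite[Sec.~7]{ABC22}}]\label{thm:ABC}
$\NI(\mathbf A)$ is isomorphic to the de Vries algebra $\RO(Y/E)$ of regular open sets of the space presented by $\mathbf A$.
\end{theorem}

\section{Systems and their amalgamation}\label{sec:systems}

A system is a countable forcing together with names for countably many generators of the algebra to be built. Since a system will later be amalgamated with copies of itself, we require (I) to hold for any finite number of copies at once. We first set up notation for such copies.

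\begin{definition}
Let $L\subseteq\omega_2$ be countable. A nontrivial countable boolean algebra $P$ is \emph{graded over} $L$ if it comes with an increasing family of subalgebras $P_\delta$ $(\delta\le\omega_2)$ such that $P_{\omega_2}=P$, the algebra $P_\delta$ depends only on $L\cap\delta$, and for each $p\in P$ there is a least element $\pi_\delta p$ of $P_\delta$ above $p$.
\end{definition}

We have $\pi_\delta(p\wedge r)=\pi_\delta p\wedge r$ for $r\in P_\delta$, and $\overline{P_\delta}$ is a complete subalgebra of $\overline P$. A statement with truth value in $\overline{P_\delta}$ is forced by $p$ iff it is forced by $\pi_\delta p$.

\begin{definition}
A \emph{tree} is a nonempty finite set $F$ with a symmetric function $\Delta\colon F^2\to\omega_2+1$ such that $\Delta(a,b)=\omega_2$ iff $a=b$, and
\[
\Delta(a,c)\ge\min\{\Delta(a,b),\Delta(b,c)\}.
\]
We write $a\sim_\gamma b$ if $\Delta(a,b)>\gamma$. A \emph{configuration} on $F$ is a family $q=(q_a)_{a\in F}$ in $P^+$ such that $\pi_\delta q_a=\pi_\delta q_b$ whenever $\delta\le\Delta(a,b)$. A \emph{refinement} of $q$ is a configuration $q'$ with $q'_a\le q_a$ for all $a$.
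\end{definition}

One should think of $a$ and $b$ as copies of the generic object that coincide below $\Delta(a,b)$ and are independent from there on. We use the first item of the next lemma constantly.

\begin{lemma}\label{lem:refine}
Let $q$ be a configuration.
\begin{enumerate}
\item If $0\ne p\le q_a$, then $q$ has a refinement $q'$ with $q'_a=p$.
\item Let $E\subseteq P^+$ be dense, and suppose that $p\wedge\pi_\delta p'\in E$ whenever $p,p'\in E$ and $\pi_\delta p'\le\pi_\delta p$. Then $q$ has a refinement with all entries in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Put $q'_b=q_b\wedge\pi_{\Delta(a,b)}p$. Then $\pi_\delta q'_b$ is $\pi_\delta p$ if $\delta\le\Delta(a,b)$, and is $\pi_\delta q_b\wedge\pi_{\Delta(a,b)}p$ otherwise. If $\delta\le\Delta(b,c)$, then $\Delta(a,b)$ and $\Delta(a,c)$ are equal or are both at least $\delta$. Thus, $\pi_\delta q'_b=\pi_\delta q'_c$.

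(2). Apply this construction at each index in turn, with $p\in E$.
\end{proof}

We next describe the data of a system. Let $L\ne\varnothing$, let $P$ be graded over $L$, and let $\Gamma$ be a countable set with $L\times\omega\subseteq\Gamma\subseteq L\times\omega_1$. The members of $L$ are \emph{levels}, those of $\Gamma$ are \emph{letters}, and those of $L\times\omega$ are \emph{tags}. The level $\lev m$ of a letter $m$ is its first coordinate, and $\Gamma_{<\delta}$, $\Gamma_{\le\delta}$ have the obvious meaning. Suppose we are given
\begin{itemize}
\item for each letter $m$, a $P_{\lev m+1}$-name $[m]$ for a subset of $\omega$;
\item for each tag $t$, a $P_{\lev t+1}$-name $\ell_t$ for an element of $[t]$.
\end{itemize}
In the extension by $P$, for finite $s\subseteq\Gamma$, for $\gamma\in L$, and for a tag $t$, put
\[
[s]=\bigcap_{m\in s}[m],\qquad D_\gamma=\{\ell_t\mid\lev t=\gamma\},\qquad u_t=\{m\in\Gamma_{\le\lev t}\mid\ell_t\in[m]\},
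\]
where $[\varnothing]=\omega$. We call $s$ a \emph{face} if $[s]\ne\varnothing$.

\begin{definition}
A \emph{ranked name} is a $P$-name $Z$ for a subset of $\omega$ together with an ordinal $\rk Z<\omega_2$. The \emph{basic} ranked names are the names $[m]$, with rank $\lev m+1$.

Let $\cZ=(\cZ_a)_{a\in F}$ be a family of finite sets of ranked names. A configuration $q$ \emph{places} $i\in\omega$ in $\cZ$ if $q_a\Vdash i\in Z$ for all $a\in F$ and $Z\in\cZ_a$. A \emph{request} is a tuple $(q,\cZ,i,e,\gamma)$, with $e\in F$ and $\gamma\in L$, such that $q$ places $i$ in $\cZ$ and
\[
a\sim_\gamma e\text{ and }Z\in\cZ_a\quad\text{imply}\quad\rk Z\le\gamma .
\]
A \emph{solution} is a number $j$ together with a refinement $q'$ of $q$ that places $j$ in $\cZ$ and satisfies $q'_e\Vdash j\in D_\gamma$. The request is \emph{solvable} if it has solutions for infinitely many $j$. A set of ranked names is \emph{pierced} if each request formed from its members is solvable.
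\end{definition}

\begin{definition}
The above data form a \emph{system} $\bS$ if the set of basic ranked names is pierced and $[t]\cap[t']=\varnothing$ is forced for distinct tags $t,t'$ of the same level. The system is \emph{normal} if $\ell_t\notin[m]$ is forced whenever $\lev m>\lev t$.
\end{definition}

\begin{lemma}\label{lem:exists}
There is a system.
\end{lemma}

\begin{proof}
Let $L=\{0\}$ and $\Gamma=L\times\omega$. Let $P$ add a Cohen function $f\colon\omega\to\omega$, and let $P_0=\{0,1\}$. For $t=(0,n)$ put $[t]=f^{-1}(n)$ and $\ell_t=\min[t]$. In a request we may assume that the $q_a$ are finite partial functions defined at $i$. Take any $j$ above all their domains. If $a\not\sim_0e$, extend $q_a$ by $f(j)=f(i)$. If $a\sim_0e$, then $q_a=q_e$ and $\cZ_a=\varnothing$. Extend this common condition so that $j$ is the least preimage of some new value.
\end{proof}

An extension of a system will preserve the faces and the sets $u_t$, but not the numbers that witness them. We need it to preserve finite patterns of witnesses across copies. These patterns are recorded by markings.

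\begin{definition}
A \emph{marking} of $\bS$ is a tuple $d=(p,\lambda,\sigma,\alpha)$. Here $p\in P^+$, the function $\lambda\colon K\to\omega$ is defined on a finite set $K\subseteq\omega$ of \emph{keys}, $\sigma(k)$ is a finite set of letters for each $k\in K$, and $\alpha$ is a finite partial function from tags to keys. We require:
\begin{enumerate}[label=(M\arabic*)]
\item $p\Vdash\lambda(k)\in[\sigma(k)]$ for each $k\in K$;
\item if $\alpha(t)=k$, then $p\Vdash\ell_t=\lambda(k)$ and $t\in\sigma(k)\subseteq\Gamma_{\le\lev t}$.
\end{enumerate}
\end{definition}

If $\alpha(t)=k$, we say that $t$ is \emph{attached} to $k$. Note that $\alpha$ is injective. We put $\sigma(k)=\varnothing$ for $k\notin K$, and write $p_d,\sigma_d,\alpha_d$ for the components of $d$. The marking $d\res\delta$ arises by replacing $p$ with $\pi_\delta p$ and deleting the letters of level at least $\delta$ from $\sigma$ and $\alpha$. We write $d\equiv_\delta d'$ if $d\res\delta=d'\res\delta$. A family $(d_a)_{a\in F}$ on a tree is \emph{coherent} if $d_a\equiv_{\Delta(a,b)}d_b$ for all $a,b$. Its members have the same $\lambda$, their conditions form a configuration, and refining this configuration gives another coherent family. Finally,
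\begin{equation}\label{eq:order}
d'\le d\quad\text{means}\quad p_{d'}\le p_d,\quad \sigma_{d'}(k)\supseteq\sigma_d(k)\text{ for all }k,\quad\alpha_{d'}\supseteq\alpha_d .
\end{equation}
Nothing is required of $\lambda$ in \eqref{eq:order}.

\begin{definition}
A system $\bS'$ \emph{extends} $\bS$ if the following hold.
\begin{enumerate}[label=(E\arabic*)]
\item $L\subseteq L'$, $\Gamma\subseteq\Gamma'$, $P$ is a regular subalgebra of $P'$, and each $\pi'_\delta$ extends $\pi_\delta$.
\item $P'$ forces that $u'_t\cap\Gamma=u_t$ for each tag $t\in\Gamma$, and that each face of $\bS'$ contained in $\Gamma$ is a face of $\bS$.
\item If $(d_a)_{a\in F}$ is a coherent family of markings of $\bS$, $e\in F$, and $p'\in(P')^+$ is below $p_{d_e}$, then there is a coherent family $(d'_a)_{a\in F}$ of markings of $\bS'$ with $d'_a\le d_a$ for all $a$ and $p_{d'_e}\le p'$.
\end{enumerate}
\end{definition}

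\begin{lemma}\label{lem:preorder}
Extension is reflexive and transitive. If $\bS'$ extends $\bS$, it is forced that a finite subset of $\Gamma$ is a face of $\bS$ iff it is a face of $\bS'$.
\end{lemma}

\begin{proof}
For the first assertion only (E3) needs attention. Reflexivity follows from Lemma~\ref{lem:refine}. For transitivity, let $p''\in(P'')^+$ be below $p_{d_e}$. By regularity there is $p'\in(P')^+$ such that each nonzero element of $P'$ below $p'$ meets $p''$. Then $p'\le p_{d_e}$. Apply (E3) first below $p'$ and then below $p''\wedge p_{d'_e}$. For the second assertion, use (E2) in one direction, and in the other apply (E3) to a single marking with one key.
\end{proof}

An \emph{isomorphism} $\varphi\colon\bS\to\bS^*$ consists of an order isomorphism of the levels, a compatible bijection of the letters that matches the tags, and an isomorphism of the algebras that carries the grading and the names along.

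\begin{definition}
Systems $\bS$ and $\bS^*$ are \emph{twins at} $\beta\in L$ if $P\cap P^*=P_\beta$ and there is an isomorphism $\varphi\colon\bS\to\bS^*$ that is the identity on $L\cap\beta$, $\Gamma_{<\beta}$, and $P_\beta$, and for which $\varphi(\beta)$ is above all of $L$.
\end{definition}

\begin{theorem}\label{thm:twins}
Twins at $\beta$ have a common extension $\bS'$ in which all names $[m]$ are unchanged, and in which $p\wedge\varphi(p')\ne0$ whenever $p,p'\in P^+$ and $\pi_\beta p=\pi_\beta p'$.
\end{theorem}

\begin{proof}
Let $L'=L\cup L^*$ and $\Gamma'=\Gamma\cup\Gamma^*$, let $P'$ be the free product of $P$ and $P^*$ amalgamated over $P_\beta$, and keep all names. Call $p\wedge\varphi(p')$ a \emph{rectangle} if $p,p'\in P^+$ and $\pi_\beta p=\pi_\beta p'$. A rectangle is nonzero, and the least elements of $P$ and $P^*$ above it are $p$ and $\varphi(p')$. Each element of $P'$ is a finite join of rectangles.

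Write $\beta^*=\varphi(\beta)$. Define a monotone function $\psi$ by
\[
\psi(\delta)=\begin{cases}\min\{\delta,\beta\}&\text{if }\delta\le\beta^*,\\ \sup\{\gamma+1\mid\gamma\in L,\ \varphi(\gamma)<\delta\}&\text{if }\delta>\beta^*,\end{cases}
\]
so that $P^*_\delta=\varphi[P_{\psi(\delta)}]$. Let $P'_\delta$ be generated by $P_\delta\cup P^*_\delta$. Then $\pi'_\delta$ sends the rectangle $p\wedge\varphi(p')$ to $\pi_\delta p$ if $\delta\le\beta^*$, and to $p\wedge\varphi(\pi_{\psi(\delta)}p')$ otherwise. Thus, $P'$ is graded over $L'$ and (E1) holds for both twins. Since the names are unchanged, (E2) is clear and (E3) follows from Lemma~\ref{lem:refine}.

It remains to solve a request $(q,\cZ,i,e,\gamma)$ on $F$ formed from basic names. By Lemma~\ref{lem:refine}(2), we may assume that each $q_a$ is a rectangle $p_{a,0}\wedge\varphi(p_{a,1})$. Make $F\times\{0,1\}$ a tree by giving distinct indices the values
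\begin{gather*}
\Delta((a,0),(b,0))=\Delta(a,b),\qquad\Delta((a,1),(b,1))=\psi(\Delta(a,b)),\\
\Delta((a,0),(b,1))=\min\{\Delta(a,b),\beta\}.
\end{gather*}
By the formula for $\pi'_\delta$, configurations of rectangles on $F$ correspond exactly to configurations $(p_{a,n})$ in $P$ on this tree. For $[m]\in\cZ_a$, put $[m]$ at $(a,0)$ if $m\in\Gamma$, and put $[\varphi^{-1}m]$ at $(a,1)$ otherwise.

If $\gamma\in L$, we obtain a request in $\bS$ with last entries $(e,0),\gamma$. Indeed, $(a,n)\sim_\gamma(e,0)$ implies $a\sim_\gamma e$, and then all letters occurring in $\cZ_a$ are in $\Gamma_{<\gamma}$. If $\gamma=\varphi(\gamma_0)$ with $\gamma_0\ge\beta$, we obtain a request with last entries $(e,1),\gamma_0$, because $(a,n)\sim_{\gamma_0}(e,1)$ iff $n=1$ and $a\sim_\gamma e$. In both cases each solution in $\bS$ gives a solution of the original request.
\end{proof}

\section{Plans and limits of systems}\label{sec:plans}

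All further extensions come from one construction. We force with finite coherent families of markings, allowing their members to split and new members to be inserted, and then we select one branch of the resulting family by Cohen forcing. The keys become the new witnesses.

Fix systems $\bS_n$ $(n\in\omega)$, each extending the previous one. In this section $L$, $P$, and $\Gamma$ denote the unions of their levels, algebras, and letters. Then $P$ is graded over $L$, and the algebra of each $\bS_n$ is regular in $P$. In the extension by $P$, a \emph{face} is a face of some $\bS_n$, and $u_t$ is the union of the corresponding sets of the $\bS_n$. Fix also a countable $\Gamma'$ with $\Gamma\subseteq\Gamma'\subseteq L\times\omega_1$.

If two trees $V$ and $F$ have exactly one index $e$ in common, we make $V\cup F$ a tree by putting $\Delta(v,a)=\min\{\Delta(v,e),\Delta(e,a)\}$ for $v\in V$ and $a\in F$.

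\begin{definition}
A \emph{plan} is a countable preordered set $\DD$ with equivalence relations $\equiv_\delta$ $(\delta\le\omega_2)$ that become finer as $\delta$ grows, depend only on $L\cap\delta$, and end with equality. Coherent families in $\DD$ are defined as for markings. Each $d\in\DD$ carries some $p_d\in P^+$, finite sets $\sigma_d(k)\subseteq\Gamma'$ $(k\in\omega)$, and a finite partial function $\alpha_d$ from tags to $\omega$. We require that $p_d=1$ for some $d$, that $d'\le d$ imply the three relations in \eqref{eq:order}, and that $d\equiv_\delta d'$ imply $\pi_\delta p_d=\pi_\delta p_{d'}$ and agreement of the $\sigma$'s and $\alpha$'s below level $\delta$. In addition:
\begin{enumerate}[label=(P\arabic*)]
\item $p_d$ forces that each $\sigma_d(k)\cap\Gamma$ is a face. If $\alpha_d(t)=k$, then $t\in\sigma_d(k)\subseteq\Gamma'_{\le\lev t}$ and $p_d\Vdash\sigma_d(k)\cap\Gamma\subseteq u_t$.
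\item Let $(f_v)_{v\in V}$ be coherent in $\DD$ and let $(d_a)_{a\in F}$ be a coherent family of markings of some $\bS_n$, with $V\cap F=\{e\}$ and $p_{f_e}\wedge p_{d_e}\ne0$. Then there are a coherent family $(f'_c)_{c\in V\cup F}$ in $\DD$ and $\iota\colon\omega\to\omega$ such that $f'_v\le f_v$ for $v\in V$, and for $a\in F$ and $k\in\omega$,
\begin{equation}\label{eq:contains}
p_{f'_a}\le p_{d_a},\qquad\sigma_{f'_a}(\iota k)\supseteq\sigma_{d_a}(k),\qquad\alpha_{f'_a}\supseteq\iota\circ\alpha_{d_a}.
\end{equation}
\item Let $(f_v)_{v\in V}$ be coherent in $\DD$, $k\in\omega$, $e\in V$, and $\gamma\in L$. Put $s_v=\sigma_{f_v}(k)\cap\Gamma'_{<\gamma}$ if $v\sim_\gamma e$, and $s_v=\sigma_{f_v}(k)$ otherwise. Then for arbitrarily large $k'$ there is a coherent family of elements $f'_v\le f_v$ such that $s_v\subseteq\sigma_{f'_v}(k')$ for all $v$, and $\alpha_{f'_e}(t)=k'$ for some tag $t$ of level $\gamma$.
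\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:plan}
For each plan $\DD$ there are a normal system $\bS'$, with levels $L$ and letters $\Gamma'$, and a $P'$-name $\cG$ for a downward directed subset of $\DD$, with the following properties.
\begin{enumerate}
\item $\bS'$ extends each $\bS_n$, and $P$ is regular in $P'$.
\item It is forced that $p_d$ is in the generic filter for each $d\in\cG$, and that $[m]'=\{k\mid m\in\sigma_d(k)\text{ for some }d\in\cG\}$.
\item If $E\subseteq\DD$ is a downset closed under $\equiv_\delta$, then the truth value of $\cG\cap E\ne\varnothing$ lies in $\overline{P'_\delta}$.
\item For each coherent family $(d_a)$ in $\DD$ there is a configuration $(q_a)$ in $P'$ with $q_a\Vdash d_a\in\cG$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\UU$ be the set of finitely supported functions $L\to\omega$. For finite $S\subseteq L\times\omega$, define $\Delta$ on $\UU\times2^S$ as the least level at which two distinct pairs differ in either component. A \emph{position} is a coherent family $w$ in $\DD$ indexed by a tree $U\times2^S$, where $U\subseteq\UU$ and $S$ are finite. A position $w'$ on $U'\times2^{S'}$ is below $w$ if $U\subseteq U'$, $S\subseteq S'$, and $w'(u,z)\le w(u,z\res S)$ for $u\in U$. Let $\WW$ be the set of positions.

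We can always enlarge $S$ by putting $w'(u,z)=w(u,z\res S)$. We can also enlarge $U$, since a coherent family extends to one more index by copying the value at a closest old index, that is, one maximizing $\Delta$.

\begin{claim}\label{cl:realize}
Let $w$ be a position on $V=U\times2^S$, and let $(f_c)$ be coherent on a tree $V'\supseteq V$, with $f_v\le w(v)$ for $v\in V$. Then there are a position $w'\le w$ with the same $S$ and a map $h\colon V'\to\dom w'$ fixing $V$, such that $w'(h(c))=f_c$ and $h(c),h(c')$ agree below $\Delta(c,c')$.
\end{claim}

\begin{proof}[Proof of claim]
Raise each value $\delta$ of $\Delta$ to $\min(L\setminus\delta)$, identifying indices for which $L\setminus\delta$ is empty. The family stays coherent. Now extend the identity of $V$ to a $\Delta$-preserving map $h$, one index at a time. If $c'$ is a treated index closest to $c$ and $h(c')=(u,z)$, let $h(c)=(u',z)$, where $u'$ differs from $u$ only by taking an unused value at $\Delta(c,c')$. Finally, fill in the missing points of the product by copying.
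\end{proof}

Let $R$ be the boolean completion of the product of $\WW$, the antichain $\UU$, and the poset of finite partial functions from $L\times\omega$ to $2$. Let $R_\delta$ be the complete subalgebra generated by the generic filter on $\WW$ and by the restrictions below $\delta$ of the other two generic coordinates. The projection of $(w,u,z)$ to $R_\delta$ asserts that $w$ is in the generic filter and that the other two coordinates extend the restrictions of $u$ and $z$ below $\delta$.

Call $(w,u,z)$ \emph{full} if $(u,z)\in\dom w$. Full conditions are dense. Let $\cG$ consist of the values $w(u,z)$ of the full conditions in the generic filter. Whether $\cG$ meets a set $E$ as in (3) does not depend on the last two coordinates at levels at least $\delta$, because positions are coherent. So this truth value is in $R_\delta$. Combining (P2) with the claim gives:

\begin{enumerate}[label=$(*)$]
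\item Let $(w,u,z)$ be full, let $(d_a)_{a\in F}$ be a coherent family of markings of some $\bS_n$, and suppose $p_{w(u,z)}\wedge p_{d_e}\ne0$. Then there are $w'\le w$, a map $\iota$, and points $(u_a,z_a)\in\dom w'$ with $(u_e,z_e)=(u,z)$, such that $(u_a,z_a)$ and $(u_b,z_b)$ agree below $\Delta(a,b)$ and the elements $f'_a=w'(u_a,z_a)$ satisfy \eqref{eq:contains}.
\end{enumerate}

\emph{The algebra.} Apply $(*)$ to single markings without keys. We see that $\{p_d\mid d\in\cG\}$ generates a generic filter on $P$, and that this filter can be forced to contain any given element of $P^+$. So we may regard $P$ as a regular subalgebra of $R$. For $p\in P_\delta$, the set $\{d\mid p_d\le p\}$ is a downset closed under $\equiv_\delta$. Hence $P_\delta\subseteq R_\delta$.

We check that the projection of $p\in P$ to $R_\delta$ is $\pi_\delta p$, where $\delta<\omega_2$. Let $(w,u,z)\le\pi_\delta p$ be full, and put $r=p_{w(u,z)}\wedge\pi_\delta p$. Apply $(*)$ to two markings without keys, with conditions $r$ at $e$ and $p\wedge\pi_\delta r$ at $a$, where $\Delta(a,e)=\delta$. Then $(w',u_a,z_a)\le p$, and this condition has the same projection to $R_\delta$ as $(w',u,z)$. So conditions below the projection of $p$ are dense below $\pi_\delta p$, as required.

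Let $P'$ be a countable subalgebra of $R$ that contains $P$ and all $(w,u,z)$ and is closed under the projections. Put $P'_\delta=P'\cap R_\delta$. Then (E1) and (3) hold. Item (4) follows from the claim, starting from a position with one index.

\emph{The names.} Define $[m]'$ by (2), and let $\ell'_t=k$ iff $\alpha_d(t)=k$ for some $d\in\cG$. Given a full condition $(w,u,z)$, a tag $t$, and $m\in\Gamma$, choose a large $n$ and a condition of $\bS_n$ below $p_{w(u,z)}$ that decides $\ell_t$ and whether $m\in u_t$. Apply $(*)$ to a marking with this condition and one key $k$, to which $t$ is attached, where $\sigma(k)=\{t,m\}$ if $m\in u_t$ is forced and $\sigma(k)=\{t\}$ otherwise. This shows that $\ell'_t$ is defined and $u_t\subseteq u'_t$. The rest of (E2), normality, and the disjointness of the $[t]'$ on each level follow from (P1). By (3), the names lie in the right subalgebras.

For (E3), choose a full condition below the given $p'$ and apply $(*)$. The required markings have conditions $(w',u_a,z_a)$, the same $\sigma$ and $\alpha$ as $d_a$, and $\lambda(k)=\iota k$.

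\emph{Piercing.} Consider a request $(q,\cZ,k,e,\gamma)$ formed from basic names of $\bS'$. By Lemma~\ref{lem:refine}(1), we may assume that each $q_a$ is below a full condition whose value $d$ satisfies $m\in\sigma_d(k)$ for all $[m]'\in\cZ_a$. By Lemma~\ref{lem:refine}(2), we may further assume that $q_a=(w_a,u_a,z_a)$. These conditions have the same projection to $R_0$, so we may replace all $w_a$ by one position $w$ below all positions mentioned so far. Enlarge its domain $U\times2^S$ so that $U$ contains each $u_a$, and $S$ contains each $\dom z_a$ and an unused pair $(\gamma,n)$. Extend $z_a$ to $S$ by zeros, except that $z_a(\gamma,n)=1$ if $a\sim_\gamma e$. We still have a configuration, and now $(u_a,z_a)\sim_\gamma(u_e,z_e)$ iff $a\sim_\gamma e$. Apply (P3) to $w$ at $(u_e,z_e)$. For arbitrarily large $k'$ we get a position $w'\le w$ such that $k'$ and the conditions $(w',u_a,z_a)$ solve the request.
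\end{proof}

\begin{theorem}\label{thm:limit}
The systems $\bS_n$ have a common normal extension, with levels $L$, in whose algebra $P$ is regular.
\end{theorem}

\begin{proof}
Take $\Gamma'=\Gamma$. Let $\DD$ consist of the pairs $(n,d)$, where $d$ is a marking of $\bS_n$. Put $(n',d')\le(n,d)$ if $n'\ge n$ and $d'\le d$, and $(n',d')\equiv_\delta(n,d)$ if $n'=n$ and $d'\equiv_\delta d$. By Theorem~\ref{thm:plan}, it is enough to show that $\DD$ is a plan. Only (P2) and (P3) need proof.

(P2). By (E3) and Lemma~\ref{lem:refine}, we may assume that both families consist of markings of the same system and that $p_{f_e}=p_{d_e}$. Rename the keys of the $d_a$ injectively, sending $\alpha_{d_e}(t)$ to $\alpha_{f_e}(t)$ whenever both are defined, and all other keys to unused numbers. This gives $\iota$. Now each key $k$ common to the two families has a tag $t_k$ attached to it in both $f_e$ and $d_e$, so the two functions $\lambda$ agree on it. For $c\in V\cup F$ and $\delta=\Delta(c,e)$, put
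\[
f'_c=f_c\cup(d_e\res\delta)\ \text{ if }c\in V,\qquad f'_c=d_c\cup(f_e\res\delta)\ \text{ if }c\in F.
\]
Here we keep the condition of the first term and take unions in the other components. This family is coherent.

To see that $f'_c$ is a marking, we only need to check the bound on levels in (M2) for a common key $k$. If $\lev t_k<\delta$, then $t_k$ is attached to $k$ in both terms, and the bound holds in both. If $\lev t_k\ge\delta$, then the second term attaches nothing to $k$, and a tag attached to $k$ by the first term has level at least $\delta$. Since the second term only has letters of level below $\delta$, the bound holds again.

(P3). Assign to $v$ the basic names of the letters in $s_v$. Together with the conditions $p_{f_v}$, the number $\lambda(k)$ (any number if $k$ is not a key), $e$, and $\gamma$, they form a request. Take a solution $j$ outside the range of $\lambda$, and refine it so that $\ell_t=j$ is forced at $e$ for a specific tag $t$ of level $\gamma$. For $v\sim_\gamma e$ the same is forced at $v$, so $t\notin\dom\alpha_{f_v}$. Add any unused key $k'$, with $\lambda(k')=j$. If $v\sim_\gamma e$, put $\sigma(k')=s_v\cup\{t\}$ and attach $t$ to $k'$. Otherwise put $\sigma(k')=s_v$. The resulting family of markings is coherent.
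\end{proof}

\section{A partition theorem}\label{sec:partition}

Throughout this section $\bS$ is a normal system whose set of levels has no largest element, and $\theta=\sup L$. We enlarge the set of basic names as far as piercing allows. We then show that the new names of any fixed rank suffice to decide, densely often, between two disjoint open sets.

Call a ranked name $Z$ \emph{clean} if $\rk Z<\theta$ and $\ell_t\notin Z$ is forced whenever $\lev t+1<\rk Z$. The basic names are clean by normality. By Zorn's lemma, fix a maximal pierced set $\cA$ of clean names that contains them. A clean name $Z$ is \emph{once-pierced} if each request formed from members of $\cA$ and one occurrence of $Z$ is solvable.

\begin{definition}
Let $q$ be a configuration on $F$, let $\cZ$ consist of clean names, let $b\in F$ and $\eta<\omega_2$, and put $C=\{c\in F\mid c\sim_\eta b\}$. A \emph{witness for} $j$ is a refinement of $q\res C$ that places $j$ in $\cZ\res C$. The \emph{shadow} of $C$ is the $P_\eta$-name $Y$ given by
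\[
\|j\in Y\|=\bigvee\{\pi_\eta r_b\mid r\text{ is a witness for }j\}.
\]
Its rank is $\min\{\eta,\rho\}$, where $\rho$ is the largest rank occurring in $\cZ\res C$, or $0$ if there is none.
\end{definition}

\begin{lemma}\label{lem:shadow}
In this situation the following hold.
\begin{enumerate}
\item $Y$ is clean.
\item Let $g\in F$ with $\Delta(g,b)=\eta$. Form $\cZ^-$ from $\cZ$ by deleting $C$ and adding $Y$ at $g$. If $q$ places $i$ in $\cZ$, then $q\res(F\setminus C)$ places $i$ in $\cZ^-$. If a refinement $q'$ of $q\res(F\setminus C)$ places $j$ in $\cZ^-$, then some refinement of $q$, which refines $q'$ on $F\setminus C$, places $j$ in $\cZ$.
\item If all names in $\cZ\res C$ are in $\cA$, except possibly for one occurrence of a once-pierced name, then $Y$ is once-pierced.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $\lev t+1<\rk Y$ and let $r$ be a witness for $j$. Some $r_c$ forces $j$ into a clean name of rank above $\lev t+1$, and hence forces $\ell_t\ne j$. As $\ell_t$ is a $P_\eta$-name, so does $\pi_\eta r_c=\pi_\eta r_b$.

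(2). The first assertion holds because $q_g\le\pi_\eta q_b$. For the second, refine $q'$ so that $q'_g\le\pi_\eta r_b$ for some witness $r$ for $j$. Put $r_c\wedge\pi_\eta q'_g$ at $c\in C$. This gives a configuration on $F$, since
\begin{equation}\label{eq:graft}
\Delta(c,a)=\min\{\eta,\Delta(g,a)\}\qquad(c\in C,\ a\notin C).
\end{equation}

(3). Consider a request $(q',\cZ',i,e,\gamma)$, on a tree disjoint from $C$, formed from members of $\cA$ and one occurrence of $Y$ at an index $g$. We may assume that $q'_g\le\pi_\eta r_b$ for a witness $r$ for $i$. Join $C$ to this tree by \eqref{eq:graft}, put $r_c\wedge\pi_\eta q'_g$ and $\cZ_c$ at $c\in C$, and delete the occurrence of $Y$. The result is a request. Indeed, if $c\in C$ and $c\sim_\gamma e$, then $\gamma<\eta$ and $g\sim_\gamma e$. So $\rk Y\le\gamma$, and therefore all ranks on $C$ are at most $\gamma$. By hypothesis the new request is solvable. Each solution $j$ restricts on $C$ to a witness for $j$, and hence forces $j\in Y$ at $g$.
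\end{proof}

The next lemma is what allows us to treat one copy at a time.

\begin{lemma}\label{lem:once}
Each once-pierced name belongs to $\cA$.
\end{lemma}

\begin{proof}
We prove this for once-pierced $P_\delta$-names $Z$ by induction on $\delta\le\omega_2$. By maximality, it suffices to solve each request $(q,\cZ,i,e,\gamma)$ formed from $\cA\cup\{Z\}$. We do so by a second induction on the number of indices at which $Z$ occurs. We may assume there are at least two. Among them choose $g\ne b$ with $\eta=\Delta(g,b)$ as large as possible.

If $\eta\ge\delta$, then the conditions at $g$ and $b$ force the same statements about $Z$, and we may delete one occurrence. Suppose $\eta<\delta$. Exchanging $g$ and $b$ if necessary, we may assume that $e\notin C=\{c\mid c\sim_\eta b\}$. By the choice of $\eta$, the name $Z$ occurs only once on $C$. So the shadow $Y$ of $C$ is once-pierced, and $Y\in\cA$ by the first induction hypothesis. Delete $C$ and add $Y$ at $g$. This is again a request: if $g\sim_\gamma e$, then either $\eta\le\gamma$, or $c\sim_\gamma e$ for all $c\in C$, and in both cases $\rk Y\le\gamma$. It has fewer occurrences of $Z$, so it is solvable. Now apply Lemma~\ref{lem:shadow}(2).
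\end{proof}

\begin{lemma}\label{lem:local}
Let $q$ place $i$ in $\cZ$, where all names are in $\cA$. Let $g\in F$, and suppose that all names at indices $a\sim_\rho g$ have rank at most $\rho$. Then there is a finite set $\cW\subseteq\cA$ of names of rank at most $\rho$ such that $q_g\Vdash i\in\bigcap\cW$ and the following holds. Whenever $0\ne p\le q_g$ forces $j\in\bigcap\cW$, some refinement $q'$ of $q$ with $q'_g\le p$ places $j$ in $\cZ$.
\end{lemma}

\begin{proof}
As long as there is an index $b\ne g$, take $\eta=\Delta(g,b)$ and replace $\{c\mid c\sim_\eta b\}$ by its shadow at $g$. The shadow is in $\cA$ by Lemmas~\ref{lem:shadow}(3) and~\ref{lem:once}. Its rank is at most $\rho$, since either $\eta\le\rho$ or all the deleted names have rank at most $\rho$. Let $\cW$ be the final set of names at $g$, and use Lemma~\ref{lem:shadow}(2).
\end{proof}

In an extension by $P$, let $\tau_\rho$ $(\rho<\theta)$ be the topology on $\omega$ generated by the values of the names in $\cA$ of rank at most $\rho$. Let $\tau$ be generated by all $\tau_\rho$. We write $\Int_\rho$ and $\cl_\rho$ for interior and closure in $\tau_\rho$. Call $\Lambda\subseteq\omega$ \emph{$\rho$-rich} if
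\begin{enumerate}[label=(R\arabic*)]
\item each $\tau$-open set that meets $\Lambda$ meets the $\tau$-interior of $\Lambda$;
\item for $\gamma\in L$ with $\gamma\ge\rho$, each $\tau_\gamma$-open set that meets $\Lambda$ contains infinitely many points of $\Lambda\cap D_\gamma$.
\end{enumerate}

\begin{lemma}\label{lem:top}
The following are forced, for $\gamma\in L$ and $\rho<\theta$.
\begin{enumerate}[label=\normalfont(T\arabic*)]
\item Each nonempty $\tau_\gamma$-open set contains infinitely many points of $D_\gamma$.
\item Each $\tau$-neighborhood of a point of $D_\gamma$ is a $\tau_{\gamma+1}$-neighborhood of it.
\item Each nonempty $\rho$-rich set has nonempty $\tau_\rho$-interior.
\end{enumerate}
\end{lemma}

\begin{proof}
Requests with one index give (T1), and cleanness gives (T2).

For (T3), let $\Lambda$ be nonempty and $\rho$-rich. Remove from it all $D_\gamma$ with $\gamma+1<\rho$. By (T1), each nonempty $\tau$-open set meets $[t]$ for some tag $t$ of level at least $\rho$, and by normality $[t]$ contains no removed point. So the remaining set is nonempty and $\rho$-rich. Since the empty set is also $\rho$-rich, the remaining set has a clean name $Z$ of rank $\rho$ that is forced to be $\rho$-rich. By Lemma~\ref{lem:once}, it suffices to show that $Z$ is once-pierced.

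Consider a request $(q,\cZ,i,e,\gamma)$ formed from members of $\cA$ and one occurrence of $Z$ at $g$. Suppose first that $g\sim_\gamma e$, so that $\rho\le\gamma$. Apply Lemma~\ref{lem:local} to the other names, with the bound $\gamma$. Then $q_g$ forces that $\bigcap\cW$ is a $\tau_\gamma$-open set meeting $Z$. By (R2), for infinitely many $j$ some $p\le q_g$ forces $j\in\bigcap\cW\cap Z\cap D_\gamma$. These give solutions, because $D_\gamma$ is a $P_{\gamma+1}$-name and $g\sim_\gamma e$.

Suppose next that $g\not\sim_\gamma e$. Apply Lemma~\ref{lem:local} to the other names, with any sufficiently large bound. By (R1), there are $p\le q_g$, a number $i'$, and a finite $\cW'\subseteq\cA$ such that $p$ forces $i'\in\bigcap\cW\cap\bigcap\cW'$ and $\bigcap\cW'\subseteq Z$. Refine $q$ accordingly, and replace $i$ by $i'$ and $Z$ by $\cW'$. As the ranks at $g$ are unrestricted, this is a request formed from $\cA$. Its solutions solve the original request.
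\end{proof}

\begin{theorem}\label{thm:partition}
It is forced that, for all disjoint $\tau$-open sets $c_1,c_2$ and all $\beta<\theta$, the set $\Int_\beta(\omega\setminus c_1)\cup\Int_\beta(\omega\setminus c_2)$ is $\tau_\beta$-dense.
\end{theorem}

\begin{proof}
We argue in the extension. For $\rho<\theta$ and $n\in\{1,2\}$, put
\[
A^n_\rho=\Int_\rho(\omega\setminus c_n),\qquad N_\rho=\omega\setminus\cl_\rho(A^1_\rho\cup A^2_\rho).
\]
We must show that $N_\beta=\varnothing$. By (T3),
\begin{equation}\label{eq:mixed}
\text{each nonempty $\rho$-rich subset of $N_\rho$ meets both $c_1$ and $c_2$.}
\end{equation}

\begin{claim}\label{cl:tags}
For $\gamma\in L$, each nonempty $\tau_\gamma$-open $U\subseteq N_\gamma$ contains infinitely many points of $D_\gamma\cap N_{\gamma+1}$.
\end{claim}

\begin{proof}[Proof of claim]
Otherwise all but finitely many points of $U\cap D_\gamma$ lie in $J_1\cup J_2$, where $J_n=D_\gamma\cap\cl_{\gamma+1}A^n_{\gamma+1}$. By (T1), we can shrink $U$ and choose $n$ so that each nonempty $\tau_\gamma$-open subset of $U$ contains infinitely many points of $J_n$. Put $\Lambda=U\cap(J_n\cup A^n_{\gamma+1})$. By (T2), $\Lambda$ lies in the $\tau$-closure of $U\cap A^n_{\gamma+1}$. So it satisfies (R1) and misses $c_n$. It satisfies (R2) at $\gamma$ by the choice of $U$, and at higher levels by (T1). This contradicts \eqref{eq:mixed}.
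\end{proof}

Suppose $N_\beta\ne\varnothing$. For $\beta\le\rho<\theta$, define recursively
\[
I_\rho=\Int_\rho\bigcap_{\beta\le\xi<\rho}M_\xi,\qquad M_\rho=I_\rho\cap N_\rho,\qquad O^n_\rho=I_\rho\cap A^n_\rho,
\]
and let $O^n=\bigcup_\rho O^n_\rho$. The sets $M_\rho$ decrease, and $M_\beta=N_\beta$.

Each nonempty $\tau_\rho$-open $U\subseteq M_\rho$ meets $O^1\cup O^2$. Indeed, $U$ meets $c_1$, since otherwise $U\subseteq A^1_\rho$. As $c_1\subseteq\bigcup_\xi A^2_\xi$, there is a least $\xi$ such that $U$ meets $A^1_\xi\cup A^2_\xi$, and $\xi>\rho$. By induction, $U\subseteq M_{\xi'}$ for $\beta\le\xi'<\xi$. Hence $U\subseteq I_\xi$, and $U$ meets $O^1_\xi\cup O^2_\xi$.

Consequently, there are $\rho_0\ge\beta$, a nonempty $\tau_{\rho_0}$-open $U_0\subseteq M_{\rho_0}$, and $n$ such that
\begin{equation}\label{eq:dense}
\text{for $\rho\ge\rho_0$, each nonempty $\tau_\rho$-open subset of $U_0\cap M_\rho$ meets $O^n$.}
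\end{equation}
For if $(\beta,M_\beta,1)$ is not such a triple, then a counterexample to \eqref{eq:dense} provides one with $n=2$. Put
\[
\Lambda=U_0\cap\Big(O^n\cup\bigcup\{D_\gamma\cap M_{\gamma+1}\mid\gamma\in L,\ \gamma\ge\rho_0\}\Big).
\]
By \eqref{eq:dense} and (T2), $\Lambda$ is nonempty and lies in the $\tau$-closure of the $\tau$-open set $U_0\cap O^n$. So it satisfies (R1) and misses $c_n$.

To check (R2), let $\gamma\in L$ with $\gamma\ge\rho_0$, and let $V$ be a $\tau_\gamma$-open set meeting $\Lambda$. Then $V$ meets $U_0\cap O^n_\xi$ for some $\xi$. If $\xi\le\gamma$, apply (T1) to $V\cap U_0\cap O^n_\xi\subseteq\Lambda$. If $\xi>\gamma$, then $O^n_\xi\subseteq M_\gamma$, so $V\cap U_0\cap M_\gamma$ is nonempty. By Claim~\ref{cl:tags}, it contains infinitely many points of $D_\gamma\cap N_{\gamma+1}$. These lie in $\Lambda$, because $M_{\gamma+1}=M_\gamma\cap N_{\gamma+1}$. Thus, $\Lambda$ is a $\rho_0$-rich subset of $N_{\rho_0}$, contrary to \eqref{eq:mixed}.
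\end{proof}

\section{A dichotomy for joins of faces}\label{sec:dichotomy}

We now turn the partition theorem into an extension of systems. In the application, $C_1$ and $C_2$ will be sets of faces whose joins are an element of the completion and its complement.

\begin{theorem}\label{thm:dichotomy}
Let $\bS$ be a normal system without a largest level, $\beta\in L$, and $p\in P^+$. Let $C_1,C_2$ be $P$-names for sets of finite subsets of $\Gamma$. Suppose $p$ forces that each member of $C_1$ has a letter of level at least $\beta$, and that $s\cup s'$ is not a face for $s\in C_1$ and $s'\in C_2$. Then $\bS$ has an extension $\bS'$ for which one of the following holds.
\begin{enumerate}[label=\normalfont(\Alph*)]
\item There are a letter $x$ of level $\beta$ and a nonzero $r\le p$ forcing that $\{x\}$ is a face and that $\{x\}\cup s$ is not a face for any $s\in C_2$.
\item There are a $P'_0$-name $E$ for a subset of $\omega$ and nonzero $r^0,r^1\le p$ with $\pi_\beta r^0=\pi_\beta r^1$ such that
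\[
r^0\Vdash\forall s\in C_1\ \ [s]'\subseteq E,\qquad r^1\Vdash\forall s\in C_1\ \ [s]'\cap E=\varnothing.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{sec:partition}. Put $c_n=\bigcup\{[s]\mid s\in C_n\}$. Then $p$ forces that $c_1$ and $c_2$ are disjoint $\tau$-open sets. By Theorem~\ref{thm:partition}, one of two cases occurs.
\begin{itemize}
\item \emph{Case A.} Some $p_0\le p$ forces a number $i_0$ into $\Lambda=\Int_\beta(\omega\setminus c_2)$.
\item \emph{Case B.} The condition $p_0=p$ forces $\Lambda=\Int_\beta(\omega\setminus c_1)$ to be $\tau_\beta$-dense.
\end{itemize}

Let $x$ be a new letter of level $\beta$ and $\Gamma'=\Gamma\cup\{x\}$. We define a plan for the constant sequence $\bS$. An element of $\DD$ is a marking in which $x$ may occur in the sets $\sigma(k)$, where $x$ is ignored in (M1) but is subject to the bound on levels in (M2). It carries in addition a \emph{side} $\varepsilon(k)\in\{0,1\}$ for each key, an \emph{option} $o\in\{0,1,2\}$, and a bit saying whether it is \emph{active}. In Case A only the option $2$ is allowed. We require:
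\begin{enumerate}[label=(D\arabic*)]
\item if $d$ is active, then $p_d\le p_0$, and $p_d\Vdash\lambda(k)\in\Lambda$ whenever $x\in\sigma(k)$;
\item if $\varepsilon(k)=o$ and $\sigma(k)$ has a letter of level at least $\beta$, then $x\in\sigma(k)$.
\end{enumerate}
The order is given by \eqref{eq:order}, with the further demand that $\varepsilon$ be extended and that the option and the activity bit be unchanged. For $d\equiv_\delta d'$ we demand, besides the relation between the markings, equal sides, equal options if $\delta>\beta$, and equal activity bits if $L\subseteq\delta$. Again only (P2) and (P3) need proof. We write $o_c$ for the option at an index $c$.

(P2). Form the markings $f'_c$ as in the proof of Theorem~\ref{thm:limit}. Give the new keys a side different from $o_e$. For $c\in F$, put $o_c=o_e$ if $c\sim_\beta e$, and $o_c=2$ otherwise. Make $f'_c$ active iff $f_e$ is active and $L\subseteq\Delta(c,e)$, in which case $f'_c=f'_e$. The family is coherent and (D1) holds.

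For (D2), suppose $\varepsilon(k)=o_c$ and $m\in\sigma_{f'_c}(k)$ has level at least $\beta$. If $c\not\sim_\beta e$, then $c\in V$ and $m\in\sigma_{f_c}(k)$, so (D2) for $f_c$ applies. Let $c\sim_\beta e$. Then $\varepsilon(k)=o_e$, so $k$ is a key of $f_e$. It suffices to show that $x\in\sigma_{f_e}(k)$. If $m$ comes from the family $(f_v)$, this follows from (D2) and coherence. Otherwise $k$ is a common key. Its tag $t_k$ has level at least $\beta$, for else $t_k$ would be attached to $k$ in $f'_c$ and $m$ would violate (M2). So (D2) for $f_e$ applies.

(P3). We may assume that $k$ is a key. If $\gamma\ge\beta$ and $\varepsilon(k)=o_e$, enlarge $s_v$ by $x$ for all $v\sim_\beta e$. Assign to each $v$ the basic names of the letters in $s_v\cap\Gamma$. The conditions $p_{f_v}$ place $i=\lambda(k)$ in this assignment. We will refine them, change $i$, and enlarge the assignment, so that at each active $v$ with $x\in s_v$ it includes a finite set of names from $\cA$, of rank at most $\beta$, whose intersection is forced to lie in $\Lambda$.

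For those $v$ with $x\in\sigma_{f_v}(k)$, this is possible without changing $i$, by (D1) and because $\Lambda$ is $\tau_\beta$-open. Suppose that other indices remain. Then $\varepsilon(k)=o_e$, so we are in Case B, and $x\notin\sigma_{f_v}(k)$ for all $v\sim_\beta e$. By (D2), all names at these indices have rank at most $\beta$. Treat the active indices $g\sim_\beta e$ one at a time. Lemma~\ref{lem:local}, with $\rho=\beta$, gives a set $\cW$ whose intersection is forced at $g$ to be nonempty and $\tau_\beta$-open, and hence to meet $\Lambda$. Choose a stronger condition at $g$, a number $i'$, and a finite $\cW'\subseteq\cA$ of names of rank at most $\beta$ for which $i'\in\bigcap\cW\cap\bigcap\cW'$ and $\bigcap\cW'\subseteq\Lambda$ are forced. Refine as in Lemma~\ref{lem:local}, replace $i$ by $i'$, and add $\cW'$ at $g$.

If $v\sim_\gamma e$ and $x\in s_v$, then $\gamma\ge\beta$. So we now have a request, with last entries $e,\gamma$, formed from $\cA$. Solve it and add a key $k'$ as in the proof of Theorem~\ref{thm:limit}, with $\varepsilon(k')=\varepsilon(k)$. The added names ensure (D1). For (D2), suppose $\varepsilon(k)=o_v$. If a letter of level at least $\beta$ is inherited from $\sigma_{f_v}(k)$, then so is $x$. If the new tag is added at $v$ and has level at least $\beta$, then $o_v=o_e$, and we have put $x$ into $s_v$. This proves (P3).

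Let $\bS'$ and $\cG$ be given by Theorem~\ref{thm:plan}. Since $\cG$ is directed, its members have the same option and the same activity bit. Suppose they are active, and that $\{x\}\cup s$ is a face of $\bS'$ with $s\subseteq\Gamma$. Then $\{x\}\cup s\subseteq\sigma_d(k)$ for some $d\in\cG$ and some $k$. So (M1) and (D1) yield
\begin{equation}\label{eq:meets}
[s]\cap\Lambda\ne\varnothing .
\end{equation}

In Case A, let $d$ be active, with condition $p_0$ and one key $k$, where $\lambda(k)=i_0$ and $\sigma(k)=\{x\}$. Take $r$ forcing $d\in\cG$. Since $\Lambda$ misses $c_2$, (A) follows from \eqref{eq:meets}.

In Case B, for $n\in\{0,1\}$ let $d^n$ be active, with condition $p$, no keys, and option $n$. Then $d^0\equiv_\beta d^1$. By Theorem~\ref{thm:plan}(4), there are $r^0,r^1$ with $\pi_\beta r^0=\pi_\beta r^1$ and $r^n\Vdash d^n\in\cG$. Let $E$ name the set of keys that have side $1$ in some member of $\cG$. By Theorem~\ref{thm:plan}(3), this is a $P'_0$-name. Below $r^n$, suppose $s\in C_1$ and $k\in[s]'$. If $k$ had side $n$, then $k\in[x]'$ by (D2), and \eqref{eq:meets} would contradict $\Lambda\cap c_1=\varnothing$. So $k$ has side $1-n$, which is (B).
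\end{proof}

\section{The generic algebra and its completion}\label{sec:generic}

Assume $\CH$ in the ground model $\mathbf V$. Let $\HH$ be the set of systems in which each element $p$ of $P$ is a pair $(\delta,\xi)\in\omega_2\times\omega_1$, where $\delta$ is least with $p\in P_\delta$. Extensions are stronger conditions. By (E1), the new elements of any extension can be renamed to have this form. So Lemma~\ref{lem:exists} and Theorems~\ref{thm:twins}, \ref{thm:limit}, and~\ref{thm:dichotomy} apply within $\HH$.

\begin{remark}\label{rem:delta}
Let $\bS_\alpha\in\HH$ for $\alpha<\omega_2$. By $\CH$ and the $\Delta$-system lemma, we may thin out the sequence so that the sets of levels have a common initial segment $R$ and the remaining parts lie one above another. The part of $\bS_\alpha$ that belongs to $R$ is a countable structure on a subset of a fixed set of size $\aleph_1$. Moreover, each name is coded by a countable object. Thus, after further thinning, all $\bS_\alpha$ have the same part belonging to $R$ and are isomorphic over it. Any two of them are then equal or twins. The isomorphisms can also be made to match finitely many distinguished levels, conditions, and names.
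\end{remark}

If $H\subseteq\HH$ is generic, let $\LL$ and $\PP$ be the unions of the sets of levels and of the algebras of the systems in $H$. Each of these algebras is regular in $\PP$.

\begin{lemma}\label{lem:forcing}
\mbox{}
\begin{enumerate}
\item $\HH$ is $\sigma$-closed and has the $\omega_2$-chain condition.
\item For each $\alpha<\omega_2$, the systems with a level above $\alpha$ are dense. So are the normal systems without a largest level.
\item $\PP$ is ccc in $\mathbf V[H]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Use Theorem~\ref{thm:limit}, Remark~\ref{rem:delta}, and Theorem~\ref{thm:twins}.

(2). Amalgamate a given system with a twin at its least level whose levels are all sufficiently high. For the second assertion, do so $\omega$ times and apply Theorem~\ref{thm:limit}.

(3). Let $\bS_0$ force that $A$ is a maximal antichain of $\PP$. By $\sigma$-closure, there are successive extensions $\bS_n$ such that, for each nonzero $p$ in the algebra of $\bS_n$, the system $\bS_{n+1}$ forces $a_p\in A$ for some $a_p$ in its algebra that meets $p$. The countable set of all $a_p$ is predense in the union of these algebras. This union is regular in the algebra of the common extension $\bS'$ given by Theorem~\ref{thm:limit}. Therefore, $\bS'$ forces that the $a_p$ are predense in $\PP$, and hence that they exhaust $A$.
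\end{proof}

Let $G\subseteq\PP$ be generic over $\mathbf V[H]$. Then $\mathbf V[H][G]$ has the same cardinals and cofinalities as $\mathbf V$, and $\LL$ is cofinal in $\omega_2$. In this model, let $Q$ be the set of all faces of systems in $H$, ordered by reverse inclusion. By Lemma~\ref{lem:preorder}, a finite set of letters of $\bS\in H$ is in $Q$ iff it is a face of $\bS$. Let $B$ be the boolean completion of $Q$, and write $|s|$ for the image of $s\in Q$. These images are dense in $B^+$, and
\[
|s|\wedge|s'|\ne0\iff s\cup s'\in Q .
\]
Thus, $B$ is the MacNeille completion of the subalgebra generated by the $|s|$. For a tag $t$, let $u_t$ now denote the union of the sets $u_t$ of the systems in $H$ that contain $t$. By (E2), its finite subsets are in $Q$. The next lemma is the algebraic form of (I).

\begin{lemma}\label{lem:I}
If $s\in Q$ and $\gamma\in\LL$ is above the levels of the letters in $s$, then $s\subseteq u_t$ for infinitely many tags $t$ of level $\gamma$. Consequently, $B$ is ccc.
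\end{lemma}

\begin{proof}
For the first assertion, use requests with one index in a system from $H$ that contains $s$ and $\gamma$. Any $\aleph_1$ members of $Q$ lie below a single level $\gamma$, so two of them are contained in the same $u_t$.
\end{proof}

We are ready to prove (II).

\begin{theorem}\label{thm:II}
In $\mathbf V[H][G]$, for each ultrafilter $y$ of $B$ there is $\beta\in\LL$ such that each $b\in y$ is above $|s|$ for some $s\in Q$ all of whose letters have level at most $\beta$.
\end{theorem}

\begin{proof}
Suppose that $(\bS,p)$ forces $y$ to be a counterexample, where $p$ is in the algebra of $\bS$. Fix $\alpha<\omega_2$, and extend $\bS$ so that it has a level $\beta_\alpha>\alpha$. It is forced that some $b_\alpha\in y$ is above no $|s|$ whose letters have level at most $\beta_\alpha$. Since $B$ is ccc, there are names $C^\alpha_1,C^\alpha_2$ for countable subsets of $Q$ such that
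\[
b_\alpha=\bigvee\{|s|\mid s\in C_1^\alpha\},\qquad\neg b_\alpha=\bigvee\{|s|\mid s\in C_2^\alpha\}
\]
are forced. As $\PP$ is ccc, these sets have countable $\PP$-names in $\mathbf V[H]$, and these names can be decided because $\HH$ is $\sigma$-closed. So, after a further extension, we may assume that $C^\alpha_1,C^\alpha_2$ are names, in a normal system without a largest level, for sets of finite sets of its letters. In this system the hypotheses of Theorem~\ref{thm:dichotomy} hold for $p$ and $\beta_\alpha$.

If (A) held, then $(\bS',r)$ would force that $|\{x\}|$ is nonzero and disjoint from $\neg b_\alpha$. This is impossible, because $x$ has level $\beta_\alpha$. So (B) holds. Denote the resulting objects by $\bS_\alpha$, $E_\alpha$, $r^0_\alpha$, and $r^1_\alpha$.

By Remark~\ref{rem:delta}, there are $\alpha<\alpha'$ such that $\bS_\alpha$ and $\bS_{\alpha'}$ are twins at some $\beta\le\beta_\alpha$, by an isomorphism $\varphi$ that matches $C_1$, $E$, $r^0$, and $r^1$. Since $\varphi$ fixes the subalgebra of grade $0$ pointwise, $E_\alpha=E_{\alpha'}$. Also, $\pi_\beta r^0_\alpha=\pi_\beta r^1_\alpha$. Hence $r=r^0_\alpha\wedge r^1_{\alpha'}$ is nonzero in the common extension $\bS'$ from Theorem~\ref{thm:twins}. For $s\in C^\alpha_1$ and $s'\in C^{\alpha'}_1$, the condition $r$ forces that $[s]\subseteq E_\alpha$ and $[s']\cap E_\alpha=\varnothing$, so that $s\cup s'$ is not a face. Thus, $(\bS',r)$ forces $b_\alpha\wedge b_{\alpha'}=0$, although both elements belong to $y$.
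\end{proof}

\section{Dual description of the completion}\label{sec:dual}

It remains to translate (I) and (II) through Stone duality.

\begin{theorem}\label{thm:main}
Each model of $\ZFC+\CH$ has a cardinal-preserving forcing extension containing an infinite ccc extremally disconnected compact Hausdorff space $X$ with the following properties.
\begin{enumerate}
\item Each point of $X$ is an accumulation point of a countable discrete subset of $X$.
\item $X$ is the union of an increasing $\omega_2$-chain of nowhere dense copies of $\beta\omega$. In particular, $X$ is nowhere separable.
\end{enumerate}
\end{theorem}

\begin{proof}
In $\mathbf V[H][G]$, let $X$ be the Stone space of $B$. For each tag $t$, choose an ultrafilter $y_t$ containing $|s|$ for all finite $s\subseteq u_t$. Then $|\{t\}|\in y_t$, and the elements $|\{t\}|$ for the tags of one level are pairwise disjoint. So $Y_\gamma=\{y_t\mid\lev t=\gamma\}$ is a countably infinite discrete set for each $\gamma\in\LL$. Its closure is a copy of $\beta\omega$, since $B$ is complete.

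(1). Let $y\in X$, take $\beta$ as in Theorem~\ref{thm:II}, and let $\gamma\in\LL$ be above $\beta$. By Lemma~\ref{lem:I}, each $b\in y$ belongs to infinitely many members of $Y_\gamma$. Thus, $y$ is an accumulation point of $Y_\gamma$ for all sufficiently large $\gamma\in\LL$.

(2). By (1), $X$ has no isolated points, so each $\cl\,Y_\gamma$ is nowhere dense. By the proof of (1), any $\aleph_1$ points of $X$ lie in $\cl\,Y_\gamma$ for all sufficiently large $\gamma\in\LL$. We can therefore choose an increasing $\omega_2$-sequence in $\LL$ along which these closures increase. They cover $X$, and each countable set is contained in one of them.
\end{proof}

Together with Theorem~\ref{thm:known}, this yields:

\begin{corollary}\label{cor:independent}
If $\ZFC$ is consistent, then each of the following is independent of $\ZFC$.
\begin{enumerate}
\item Every nonempty extremally disconnected compact Hausdorff space has a discretely untouchable point.
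\item Every nonempty nowhere separable compact Hausdorff $F$-space has a weak $P$-point.
\end{enumerate}
\end{corollary}

\begin{remark}
The algebra $\PP$ is ccc and has size at most $\aleph_2$, and $\CH$ holds in $\mathbf V[H]$. So $\mathfrak c\le\aleph_2$ in our model. By Theorem~\ref{thm:known}(1), it follows that $\mathfrak d=\aleph_1$ and $\mathfrak c=\aleph_2$. These are the least values compatible with a counterexample. Our argument does not decide whether there can be a separable one.
\end{remark}

The absence of weak $P$-points does not depend on which de Vries proximity is placed on $B$.

\begin{corollary}\label{cor:sub}
In $\mathbf V[H][G]$, let $\mathbf A$ be an $\mathsf{S5}$-subordination algebra such that the boolean algebra underlying $\NI(\mathbf A)$ is isomorphic to $B$. Then the space $Z$ presented by $\mathbf A$ has no weak $P$-points.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ABC}, we may identify $B$ with $\RO(Z)$. As $B$ is atomless, $Z$ has no isolated points. Let $z\in Z$. Apply Theorem~\ref{thm:II} to an ultrafilter containing the regular open neighborhoods of $z$. We obtain $Q_0\subseteq Q$ of size at most $\aleph_1$ such that each neighborhood of $z$ contains $|s|$ for some $s\in Q_0$. For $s\in Q_0$, choose $s'\in Q$ with $\cl\,|s'|\subseteq|s|\setminus\{z\}$. Let $\gamma\in\LL$ be above all letters of all $s'$. For each tag $t$ of level $\gamma$, compactness gives a point $z_t$ that lies in $\cl\,|s|$ for every finite $s\subseteq u_t$. By Lemma~\ref{lem:I}, each neighborhood of $z$ contains some $z_t\ne z$.
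\end{proof}

\begin{thebibliography}{HHV20}

\bibitem[ABC22]{ABC22}
M.~Abbadini, G.~Bezhanishvili, and L.~Carai.
\newblock MacNeille completions of subordination algebras.
\newblock arXiv preprint, November 2022.

\bibitem[BS91]{BS91}
B.~Balcar and P.~Simon.
\newblock On minimal $\pi$-character of points in extremally disconnected compact spaces.
\newblock {\em Topology Appl.}, 41:133--145, 1991.

\bibitem[Dow82]{Dow82}
A.~Dow.
\newblock Weak $P$-points in compact ccc $F$-spaces.
\newblock {\em Trans. Amer. Math. Soc.}, 269:557--565, 1982.

\bibitem[Dow89]{Dow89}
A.~Dow.
\newblock A separable space with no remote points.
\newblock {\em Trans. Amer. Math. Soc.}, 312:335--353, 1989.

\bibitem[Dow03]{Dow03}
A.~Dow.
\newblock Two results on special points.
\newblock {\em Fund. Math.}, 176:171--179, 2003.

\bibitem[dV62]{dV62}
H.~de~Vries.
\newblock {\em Compact spaces and compactifications. An algebraic approach}.
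\newblock PhD thesis, University of Amsterdam, 1962.

\bibitem[Fro67]{Fro67}
Z.~Frol\'ik.
\newblock Homogeneity problems for extremally disconnected spaces.
\newblock {\em Comment. Math. Univ. Carolin.}, 8:757--763, 1967.

\bibitem[GP73]{GP73}
F.~Galvin and K.~Prikry.
\newblock Borel sets and Ramsey's theorem.
\newblock {\em J. Symbolic Logic}, 38:193--198, 1973.

\bibitem[Hew43]{Hew43}
E.~Hewitt.
\newblock A problem of set-theoretic topology.
\newblock {\em Duke Math. J.}, 10:309--333, 1943.

\bibitem[HHV20]{HHV20}
K.~P. Hart, M.~Hru\v{s}\'ak, and J.~L. Verner.
\newblock Petr Simon (1944--2018).
\newblock arXiv:2009.08316, 2020.

\bibitem[Irr08]{Irr08}
B.~Irrgang.
\newblock Morasses and finite support iterations.
\newblock arXiv:0810.5217, 2008.

\bibitem[Jec03]{Jec03}
T.~Jech.
\newblock {\em Set theory}.
\newblock Springer, Berlin, third edition, 2003.

\bibitem[Jen70]{Jen70}
R.~Jensen.
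\newblock Definable sets of minimal degree.
\newblock In {\em Mathematical logic and foundations of set theory}, pages 122--128. North-Holland, Amsterdam, 1970.

\bibitem[Kun80]{Kun80}
K.~Kunen.
\newblock Weak $P$-points in $\mathbb N^*$.
\newblock In {\em Topology (Budapest, 1978)}, volume~23 of {\em Colloq. Math. Soc. J\'anos Bolyai}, pages 741--749. North-Holland, Amsterdam, 1980.

\bibitem[Sim90]{Sim90}
P.~Simon.
\newblock Points in extremally disconnected compact spaces.
\newblock {\em Rend. Circ. Mat. Palermo (2) Suppl.}, 24:203--213, 1990.

\bibitem[Sta15]{Sta15}
J.~Star\'y.
\newblock Coherent ultrafilters and nonhomogeneity.
\newblock {\em Comment. Math. Univ. Carolin.}, 56(2):257--264, 2015.

\bibitem[vM82]{vM82}
J.~van Mill.
\newblock Weak $P$-points in \v{C}ech--Stone compactifications.
\newblock {\em Trans. Amer. Math. Soc.}, 273:657--678, 1982.

\end{thebibliography}

\end{document}
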